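\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lab}{\mathfrak{b}}
\newcommand{\las}{\mathfrak{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Irreducible blocks for $(K\times K,\diag)$]{Matrix Valued Orthogonal Polynomials\\ related to $(K\times K,\diag)$ and their irreducible blocks}
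\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a simply connected compact simple Lie group. For every $K$-type the spherical functions of $(K\times K,K)$ lead to matrix-valued orthogonal polynomials in several variables, which are eigenfunctions of a second order differential operator. Block-diagonalizing these systems amounts to decomposing the zero weight spaces $V_\mu[0]$ under the Casimir operators of the root subalgebras. We prove, for all root systems, that $V_\mu[0]$ is irreducible if $V_\mu$ is not self-dual, and has exactly two irreducible summands otherwise, provided $\mu$ avoids a small set. For the five exceptional groups this set is finite. For the classical groups it lies within bounded distance of at most three faces of the Weyl chamber, of dimension two in type $A$ and of dimension one in the other types. Outside this set the result settles the question of Knutson and Procesi for zero weight spaces. Some exceptions do occur.
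\end{abstract}

\maketitle

\section{Introduction}\label{1}

Spherical functions of non-trivial $K$-type are a main source of matrix-valued orthogonal polynomials that satisfy differential equations, see e.g. \cite{GPT}, \cite{HvP}, \cite{vP}. Building on work of Koornwinder \cite{Koo}, Koelink, van Pruijssen and Rom\'an \cite{KPR1} attached a family of such polynomials to each $K$-type of the pair $(\SU(2)\times\SU(2),\diag)$. They found an involution $J$ which splits the family into two blocks, and showed that no constant matrix splits it further. In \cite{KPR2} they allowed polynomial changes of basis, after which the weight and a second order differential operator uncouple into scalar Gegenbauer systems. The extension to $(K\times K,K)$ for other root systems is proposed in the introduction of \cite{KPR1}. It was carried out in \cite{KPR3} for $K=\SU(n)$ and the symmetric powers of the standard representation. For quantum symmetric pairs see \cite{MS}.

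The existence of the polynomials for arbitrary $K$ and arbitrary $K$-types follows from known results on vector-valued characters and canonical bases. The real problem is to find the irreducible blocks. It turns out to be a problem about the zero weight spaces $V_\mu[0]$ of the irreducible representations of $K$. These are modules over the Casimir algebra, which is generated by the Casimir operators $\kappa_\alpha$ of the $\mathfrak{sl}_2$-subalgebras attached to the roots, and the blocks correspond to their irreducible summands.

These modules have a history of their own. Knutson and Procesi asked whether the Casimir algebra acts irreducibly on weight spaces, and Kwon and Lusztig conjectured the analogous statement for the quantum Weyl group on the zero weight spaces for $\mathfrak{sl}_n$, see \cite{Kw}, \cite{MT}. Millson and Toledano Laredo \cite{MT} proved irreducibility for $\mathfrak{sl}_3$, and showed that it fails for every simple Lie algebra other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. The Chevalley involution commutes with the $\kappa_\alpha$, so that it usually splits the zero weight space of a self-dual representation. Their paper is the closest earlier work. It leaves open whether the two halves, or the zero weight spaces of representations that are not self-dual, decompose any further.

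The goal of this paper is to show that, with few exceptions, they do not. Our main result is Theorem \ref{thm:main}. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it says that the Chevalley involution accounts for all reducibility, and for all isomorphisms between the modules, apart from finitely many highest weights. For the classical groups the same holds apart from the weights within bounded distance of certain faces of the chamber. These faces are rays in types $B$, $C$, $D$, and they have dimension two in type $A$. So the uncoupling into scalar systems is a phenomenon of rank one, and every root system of higher rank carries irreducible systems of arbitrarily large size.

The proof uses no branching rules. We compare the Casimir algebra with the algebra of all invariant differential operators on the flag manifold $K/T$ that commute with the Chevalley involution. On the level of symbols the extension is finite and birational. Hence the two algebras share a non-zero ideal, and we show that this ideal acts non-trivially on the modules in question. The type of the root system enters only through an elementary count of roots. The bound in the theorem is not explicit, and we do not decompose the modules for the remaining weights. For these we prove only that the number of summands is bounded, and we show by an example that extra summands can occur.

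The paper is arranged as follows. Section \ref{2} describes the spherical functions and the radial part of the Casimir operator. In Section \ref{3} we construct the polynomials, determine the commutant of the differential operator, and state the main theorem. Section \ref{4} deals with the Casimir algebra and its symbols, and in Section \ref{5} the main theorem is proved. Section \ref{6} contains examples. The count of roots is given in Appendix \ref{A}.

\section{Spherical Functions of the pair $(K\times K,\diag)$}\label{2}

Let $K$ be a compact, connected, simply connected Lie group with simple Lie algebra, and let $T$ be a maximal torus. The complexification of $K$ is $G$, and $\lah\subset\lag$ are the complexified Lie algebras of $T$ and $K$. We write $\Sigma$ for the root system, $\cW$ for the Weyl group, $\alpha_1,\dots,\alpha_r$ for the simple roots in the numbering of \cite{Bou}, and $\omega_1,\dots,\omega_r$ for the fundamental weights. A dominant weight $\lambda=\sum_i\lambda_i\omega_i\in P^+$ determines the irreducible representation $V_\lambda$, with dual $V_{\lambda^*}$. The dominance order is denoted by $\preceq$. The characters $\chi_i$ of the $V_{\omega_i}$ generate the polynomial ring $\bbC[\chi]$ of representative class functions.

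Fix a Chevalley basis with $e_\alpha^*=e_{-\alpha}$. Then $[e_\alpha,e_\beta]=c_{\alpha,\beta}e_{\alpha+\beta}$ and $c_{-\alpha,-\beta}=-c_{\alpha,\beta}$, where we put $c_{\alpha,\beta}=0$ if $\alpha+\beta\notin\Sigma$. The Chevalley involution $\theta$ is given by $\theta e_\alpha=-e_{-\alpha}$ and $\theta|_{\lah}=-1$.

\begin{definition}
Let $A=U(\lag)^T/(U(\lag)\lah)^T$, and let $\kappa_\alpha=\kappa_{-\alpha}\in A$ be the class of $e_\alpha e_{-\alpha}$. The Casimir algebra is the unital subalgebra $C\subset A$ generated by the $\kappa_\alpha$, $\alpha\in\Sigma$.
\end{definition}

The algebra $A$ acts on the zero weight space $F[0]$ of every finite-dimensional unitary representation $F$ of $K$. The $\kappa_\alpha$ are self-adjoint, so $F[0]$ is a semisimple $C$-module. On the zero weight vectors of spin $j$ for the subalgebra $\mathfrak{sl}_2(\alpha)$, the operator $\kappa_\alpha$ acts by $j(j+1)$ and the reflection $s_\alpha$ acts by $(-1)^j$. Consequently every $C$-linear map commutes with $\cW$, and it preserves the subspaces $F[0]\cap\ker e_{\alpha}^{k}$.

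Let $\cE(F)$ be the space of representative functions $\Phi:K\to F$ with $\Phi(kgk^{-1})=k\,\Phi(g)$. It is a $\bbC[\chi]$-module. Its elements are determined by their restrictions to $T$, which are $\cW$-equivariant and take values in $F[0]$. If $\Phi$ is a spherical function of type $\pi\in P^+$ for the pair $(K\times K,\diag)$, then $g\mapsto\Phi(g,e)$ belongs to $\cE(\End(V_\pi))$. This identifies the span of the spherical functions of type $\pi$ with $\cE(\End(V_\pi))$.

We recall two known facts. First, by the Peter--Weyl theorem $\cE(F)$ is the orthogonal sum of spaces $\cE_\lambda(F)$, $\lambda\in P^+$. The space $\cE_\lambda(F)$ consists of the functions $g\mapsto\operatorname{tr}_{V_\lambda}(\varphi\circ g)$ with $\varphi\in\Hom_K(V_\lambda,V_\lambda\otimes F)$. By \cite{PRV} the coefficient of $e^\lambda$ is an isomorphism from $\cE_\lambda(F)$ onto
$$F[0]_\lambda=\{v\in F[0]: e_{\alpha_i}^{\lambda_i+1}v=0\text{ for all }i\}.$$
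We denote its inverse by $v\mapsto\Phi_{\lambda,v}$, so that on $T$
\begin{equation}\label{eq:lead}
\Phi_{\lambda,v}=e^\lambda v+\sum_{\nu\prec\lambda}e^\nu v_\nu .
\end{equation}
Secondly, the Casimir operator $\Omega$ of $K$ acts on $\cE_\lambda(F)$ by the scalar $(\lambda,\lambda+2\rho)$, and its radial part is
\begin{equation}\label{eq:radial}
\delta^{-1}\circ\Bigl(\Delta-(\rho,\rho)-\sum_{\alpha>0}\frac{(\alpha,\alpha)\,\kappa_\alpha}{(e^{\alpha/2}-e^{-\alpha/2})^2}\Bigr)\circ\delta ,
\end{equation}
see \cite{EFK}. Here $\delta$ is the Weyl denominator and $\Delta e^\nu=(\nu,\nu)e^\nu$.

\begin{lemma}\label{lem:act}
Let $X:F[0]\to F'[0]$ be $C$-linear. Then $X\Phi_{\lambda,v}=\Phi_{\lambda,Xv}$ on $T$. In particular $X$ defines a $\bbC[\chi]$-linear map $\cE(F)\to\cE(F')$ that commutes with $\Omega$.
\end{lemma}

\begin{proof}
We have $Xv\in F'[0]_\lambda$. The difference $X\Phi_{\lambda,v}-\Phi_{\lambda,Xv}$ is a $\cW$-equivariant Laurent polynomial with exponents $\prec\lambda$, and it is an eigenfunction of \eqref{eq:radial} with eigenvalue $(\lambda,\lambda+2\rho)$. Suppose it is not zero, and let $\nu$ be a maximal exponent. Then $\nu$ is dominant. Expanding \eqref{eq:radial} in powers of the $e^{-\alpha}$, $\alpha>0$, gives $(\nu,\nu+2\rho)=(\lambda,\lambda+2\rho)$. This is impossible for dominant $\nu\prec\lambda$.
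\end{proof}

\section{The matrix orthogonal polynomials associated to $(K\times K,\diag)$}\label{3}

\subsection{The polynomials and the weight}
Let $E\subset F[0]$ be a $C$-submodule of dimension $n$, and let $\cE(E)$ consist of the $\Phi\in\cE(F)$ with $\Phi(T)\subset E$. Lemma \ref{lem:act}, applied to the orthogonal projection onto $E$, shows that $\cE(E)$ is spanned by the $\Phi_{\lambda,v}$ with $v\in E\cap F[0]_\lambda$. For $E=F[0]$ the freeness in the next proposition is due to Richardson \cite{Ri}. The use of canonical bases for this purpose goes back to Baumann \cite{Ba}.

\begin{prop}\label{prop:free}
There are a basis $b_1,\dots,b_n$ of $E$ and weights $\nu_1,\dots,\nu_n\in P^+$ such that for every $\lambda$ the space $E\cap F[0]_\lambda$ has the basis $\{b_k:\lambda-\nu_k\in P^+\}$. The functions $\Psi_k=\Phi_{\nu_k,b_k}$ form a basis of $\cE(E)$ over $\bbC[\chi]$.
\end{prop}

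\begin{proof}
The dual canonical basis of $F$ consists of weight vectors, and each $\ker e_{\alpha_i}^j$ is spanned by a subset of it \cite{Ka}. So the spaces $F[0]\cap\ker e_{\alpha_i}^j$ generate a distributive lattice. They are preserved by the projection onto $E$, and hence their intersections with $E$ also generate a distributive lattice. Therefore $E$ has a basis $b_1,\dots,b_n$ such that each of these intersections is spanned by a subset of it \cite[Ch.~1, Prop.~7.1]{PP}. Take for the $i$-th coordinate of $\nu_k$ the largest $j$ with $e_{\alpha_i}^jb_k\neq0$. This proves the first statement.

For $d\in P^+$ put $\chi^d=\prod_i\chi_i^{d_i}$. By \eqref{eq:lead} the function $\chi^d\Psi_k-\Phi_{\nu_k+d,b_k}$ lies in the sum of the $\cE_\lambda(F)$ with $\lambda\prec\nu_k+d$. The $\Phi_{\nu_k+d,b_k}$ form a linear basis of $\cE(E)$, and so do the $\chi^d\Psi_k$.
\end{proof}

For each $\lambda$ we apply the Gram--Schmidt process in $L^2(K,F)$ to the functions $\Phi_{\lambda,b_k}$ with $\lambda-\nu_k\in P^+$, and we call the resulting functions $\widetilde\Phi_{\lambda,k}$. Define $n\times n$ matrices $Q_d$, $d\in P^+$, and $W$ with entries in $\bbC[\chi]$ by
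$$\widetilde\Phi_{\nu_k+d,k}=\sum_{l}(Q_d)_{k,l}\Psi_l,\qquad W_{k,l}(g)=\bigl(\Psi_k(g),\Psi_l(g)\bigr)_F .$$
By \eqref{eq:lead} the vectors $\Psi_k(t)$ are independent for generic $t\in T$, so the weight $W$ is positive definite almost everywhere. The operator $\Omega$ acts on the free module $\cE(E)$ as a right-hand sided differential operator $D$ of order two in $\chi_1,\dots,\chi_r$ with polynomial coefficients. By construction
$$\int_K Q_d\,W\,Q_{d'}^*\,dg=\delta_{d,d'}I,\qquad Q_dD=\Lambda_dQ_d,$$
where $\Lambda_d$ is diagonal with entries $(\nu_k+d,\nu_k+d+2\rho)$.

\subsection{The commutant}
An orthogonal decomposition of the $C$-module $E$ makes $W$, $D$ and all $Q_d$ block diagonal, if the bases are chosen in the summands. The next proposition shows that $D$ has no other reductions, even if the change of basis is allowed to depend polynomially on $\chi$.

\begin{prop}\label{prop:comm}
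Every $\bbC[\chi]$-linear map $\cE(E)\to\cE(E')$ that commutes with $\Omega$ is induced by a unique element of $\Hom_C(E,E')$.
\end{prop}

\begin{proof}
Near a generic point of $T$ the $\Psi_k$ form a frame for $E$ and the $\chi_i$ are coordinates. So the map is multiplication by a rational function $X:T\to\Hom(E,E')$, and $X$ intertwines the differential operators \eqref{eq:radial} for $E$ and $E'$. The terms of order one in this identity show that $X$ is constant. The functions $(e^{\alpha/2}-e^{-\alpha/2})^{-2}$, $\alpha>0$, are linearly independent, so the terms of order zero give $X\kappa_\alpha=\kappa_\alpha X$.
\end{proof}

It remains to decompose the $C$-modules $V_\mu[0]$. They are non-zero exactly when $\mu$ lies in the root lattice $\bbZ\Sigma$. Choose linear maps $\Theta:V_\mu\to V_{\mu^*}$ with $\Theta x=\theta(x)\Theta$ for $x\in\lag$, normalized so that $\Theta^2=1$. Since $\theta\kappa_\alpha=\kappa_\alpha$, the map $\Theta$ is a $C$-isomorphism $V_\mu[0]\to V_{\mu^*}[0]$. For $\mu=\mu^*$ its eigenspaces $V_\mu[0]^\pm$ are $C$-submodules, as observed in \cite{MT}.

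\begin{definition}\label{def:thin}
A subset $S\subset\{1,\dots,r\}$ is thin if it is contained in one of the sets listed for $\Sigma$ in the following table.
$$\begin{array}{l|l}
A_r & \{1,2\},\ \{1,r\},\ \{r-1,r\}\\
B_2 & \{1\},\ \{2\}\\
D_4 & \{1\},\ \{3\},\ \{4\}\\
B_r,\ C_r\ (r\ge3),\ D_r\ (r\ge5) & \{1\}\\
G_2,\ F_4,\ E_6,\ E_7,\ E_8 & \emptyset
\end{array}$$
\end{definition}

\begin{theorem}\label{thm:main}
There are integers $m$ and $N$, depending only on $K$, with the following properties. Let $\mu\in P^+\cap\bbZ\Sigma$, and call $\mu$ large if the set $\{i:\mu_i\ge N\}$ is not thin.
\begin{enumerate}
\item $V_\mu[0]$ is a direct sum of at most $m$ irreducible $C$-modules.
\item If $\mu$ is large and $\mu\ne\mu^*$, then $V_\mu[0]$ is an irreducible $C$-module.
\item If $\mu$ is large and $\mu=\mu^*$, then $V_\mu[0]^+$ and $V_\mu[0]^-$ are non-zero, irreducible and non-isomorphic $C$-modules.
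\item If $\mu$ is large, then $\Hom_C(V_\mu[0],V_\nu[0])=0$ for all $\nu\in P^+\setminus\{\mu,\mu^*\}$.
\end{enumerate}
For $K$ of exceptional type all but finitely many $\mu$ are large.
\end{theorem}

The proof occupies Sections \ref{4} and \ref{5}. Together with Proposition \ref{prop:comm} the theorem gives the following analogue of the commutant computed in \cite{KPR1}.

\begin{cor}
Let $\pi$ be any $K$-type, and write $\End(V_\pi)=F_0\oplus\bigoplus_{\mu\ \mathrm{large}}m_\mu V_\mu$, where no constituent of $F_0$ is large. The algebra of $\bbC[\chi]$-linear endomorphisms of $\cE(\End(V_\pi))$ that commute with $\Omega$ is
$$\End_C(F_0[0])\times\prod_{\mu=\mu^*}\bigl(\Mat_{m_\mu}(\bbC)\times\Mat_{m_\mu}(\bbC)\bigr)\times\prod_{\{\mu,\mu^*\},\ \mu\ne\mu^*}\Mat_{m_\mu+m_{\mu^*}}(\bbC),$$
where the products run over large weights. The blocks of $(W,D,Q_d)$ attached to the modules in Theorem \ref{thm:main} (2) and (3) admit no further reduction.
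\end{cor}

\begin{remark}
The $\kappa_\alpha$ are, up to scalars, the residues of the Casimir connection. By \cite{MT}, a subspace of $V_\mu[0]$ that is irreducible under the residues carries an irreducible monodromy representation of the generalized braid group for generic values of the parameter. So for large $\mu$ the monodromy on $V_\mu[0]$ is generically irreducible if $\mu\neq\mu^*$, and has exactly two irreducible summands if $\mu=\mu^*$.
\end{remark}

\section{The Casimir Algebra}\label{4}

In this section $r\ge2$. We give $A$ the filtration $(A_j)$ that comes from $U(\lag)$. Let $\lah^\perp\subset\lag^*$ be the annihilator of $\lah$, with coordinates $x_\alpha(\xi)=\xi(e_\alpha)$. By the Poincar\'e--Birkhoff--Witt theorem
$$R:=\gr A=\bbC[\lah^\perp]^T,$$
and this domain is spanned by the monomials of weight zero in the $x_\alpha$. Let $A^\pm$ and $R^\pm=\gr A^\pm$ be the eigenspaces of $\theta$, where $\theta x_\alpha=-x_{-\alpha}$. Put $R_0=\gr C\subset R^+$ for the induced filtration on $C$. The symbol $x_\alpha x_{-\alpha}$ of $\kappa_\alpha$ is again written $\kappa_\alpha$.

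The commutator with $\kappa_\gamma$ induces on $R$ the restriction of the derivation $\partial_\gamma$ of $\bbC[\lah^\perp]$ given by
\begin{equation}\label{eq:der}
\partial_\gamma x_\beta=c_{\gamma,\beta}\,x_{-\gamma}x_{\beta+\gamma}+c_{-\gamma,\beta}\,x_\gamma x_{\beta-\gamma}.
\end{equation}
Hence $\partial_\gamma R_0\subset R_0$.

\subsection{Finiteness}

\begin{prop}\label{prop:finite}
$R$ is a finitely generated $R_0$-module. Hence $R_0$ is Noetherian, and $A^+$ is finitely generated as a left and as a right $C$-module.
\end{prop}

\begin{proof}
Let $\mathcal{I}\subset\bbC[\lah^\perp]$ be the ideal generated by the homogeneous elements of $R_0$ of positive degree. Let $Z$ be an irreducible component of its zero set. The derivations $\partial_\gamma$ preserve $\mathcal{I}$. In characteristic zero they then preserve the minimal primes over $\mathcal{I}$, and so they preserve the ideal of $Z$.

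Let $\Sigma_Z$ be the set of roots $\alpha$ for which $x_\alpha$ does not vanish identically on $Z$. Since $x_\alpha x_{-\alpha}\in\mathcal{I}$, we have $\Sigma_Z\cap-\Sigma_Z=\emptyset$. Suppose that $\alpha,\beta\in\Sigma_Z$ and $\alpha+\beta\in\Sigma$. On $Z$ we have $x_{-\alpha}=0$, so \eqref{eq:der} gives
$$\partial_\alpha x_{\alpha+\beta}=c_{-\alpha,\alpha+\beta}\,x_\alpha x_\beta\neq0\quad\text{on }Z.$$
Thus $x_{\alpha+\beta}$ is not in the ideal of $Z$, and $\Sigma_Z$ is a closed set of roots. A closed set that contains no pair of opposite roots lies in a positive system \cite[Ch.~VI, \S1.7, Prop.~22]{Bou}. Therefore every non-constant monomial of weight zero vanishes on $Z$.

Now we use Hilbert's argument. By the Nullstellensatz $R/(\mathcal{I}\cap R)$ is finite-dimensional. Averaging over $T$ shows that $\mathcal{I}\cap R$ is generated in $R$ by the homogeneous elements of $R_0$ of positive degree. By induction on the degree, a homogeneous basis of $R$ modulo this ideal generates $R$ over $R_0$. The Artin--Tate lemma shows that $R_0$ is a finitely generated algebra. Finally, lifts of homogeneous generators of the $R_0$-module $R^+$ generate $A^+$ over $C$ on either side.
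\end{proof}

\subsection{Triples of roots}
A triple is a set $\tau=\{\alpha,\beta,\gamma\}$ of roots with sum zero. We put
$$x_\tau=x_\alpha x_\beta x_\gamma,\qquad p_\tau=x_\tau-x_{-\tau}\in R^+,\qquad q_\tau=x_\tau+x_{-\tau}\in R^- .$$

\begin{lemma}\label{lem:triples}
For every triple $\tau$ we have $p_\tau\in R_0$ and $q_\tau^2\in R_0$. Moreover $R^+$ is contained in the algebra generated by the elements $\kappa_\alpha^{\pm1}$, $p_\tau$ and $q_\tau q_{\tau'}$.
\end{lemma}

\begin{proof}
Let $\beta,\gamma\in\tau$ be distinct. By \eqref{eq:der},
$$\partial_\gamma\kappa_\beta=-c_{\gamma,\beta}\,p_\tau+c_{\gamma,-\beta}\,p_{\{\beta,-\gamma,\gamma-\beta\}},$$
where $c_{\gamma,\beta}\ne0$ and the last term is absent if $\gamma-\beta\notin\Sigma$. Suppose that $\tau$ contains a long root, and take it as $\beta$. (If there is one root length, all roots are long.) The $\beta$-string through $\gamma$ has at most two elements, so the last term is absent and $p_\tau\in R_0$. If all roots of $\tau$ are short, then $\gamma-\beta$ is longer than $\beta$. So the last term is absent or belongs to a triple with a long root, and again $p_\tau\in R_0$. Next, for $\tau=\{\alpha,\beta,\gamma\}$ we have $q_\tau^2=p_\tau^2+4\kappa_\alpha\kappa_\beta\kappa_\gamma\in R_0$.

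Every positive root that is not simple is the sum of two positive roots. By induction on the height, each $x_\alpha$ is therefore a Laurent monomial in the $\kappa_\beta$, the $x_\tau$ and the $x_{\alpha_i}$. In a monomial of weight zero the $x_{\alpha_i}$ cancel. Since $x_\tau x_{-\tau}=\kappa_\alpha\kappa_\beta\kappa_\gamma$ and $2x_\tau=p_\tau+q_\tau$, the algebra $R$ is contained in $\bbC[\kappa_\alpha^{\pm1},p_\tau,q_\tau]$. Averaging over $\theta$ gives the last statement.
\end{proof}

So the Casimir algebra determines each $q_\tau$ up to sign. We have to show that it also determines the relative signs, and this comes from Proposition \ref{prop:finite}.

\begin{definition}
A linear subspace $Y\subset\lah^\perp$ is separating if the restrictions of $x_\beta$ and $x_\gamma$ to $Y$ are linearly independent for all roots $\beta\ne\gamma$.
\end{definition}

\begin{prop}\label{prop:cond}
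Let $Y$ be separating. Then no $q_\tau$ vanishes identically on $Y$, and there is a homogeneous $f\in R_0$ with $fR^+\subset R_0$ and $f|_Y\ne0$.
\end{prop}

\begin{proof}
For every root $\beta$ we can choose $\xi_\beta\in Y$ at which $x_\beta$ vanishes and no other coordinate does. If $\beta\in\tau$, then
\begin{equation}\label{eq:point}
q_\tau(\xi_\beta)=-p_\tau(\xi_\beta)=x_{-\tau}(\xi_\beta)\ne0 .
\end{equation}
Let $\mathcal{O}$ be the ring of fractions $a/b$ with $a,b\in R_0$ and $b|_Y\neq0$. The $\kappa_\alpha$ and the $q_\tau^2$ are units of $\mathcal{O}$.

Let $\tau,\tau'$ be triples that both contain $\beta$. We claim that $u=q_\tau q_{\tau'}$ lies in $\mathcal{O}$. Put $w=p_\tau p_{\tau'}\in R_0$. Then
$$u-w=2(x_\tau x_{-\tau'}+x_{-\tau}x_{\tau'})=\kappa_\beta\, y$$
with $y\in R$, because both monomials are divisible by $x_\beta x_{-\beta}$. By Proposition \ref{prop:finite} the element $y$ satisfies a monic equation over $R_0$, say of degree $k$. Multiplying it by $\kappa_\beta^k$ we obtain a polynomial $H\in R_0[z]$ with
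$$H(u)=0,\qquad H(z)\equiv(z-w)^k\pmod{\kappa_\beta}.$$
Write $H(z)=H_0(z^2)+zH_1(z^2)$. Since $u^2\in R_0$, the elements $a=H_0(u^2)$ and $b=H_1(u^2)$ lie in $R_0$, and
$$a+ub=0,\qquad H(-u)=-2ub .$$
At $\xi_\beta$ we have $\kappa_\beta=0$, and $u=w\neq0$ by \eqref{eq:point}. So $H(-u)$ takes the non-zero value $(-2w(\xi_\beta))^k$ there. Hence $b(\xi_\beta)\ne0$ and $u=-a/b\in\mathcal{O}$, which proves the claim.

Note that $q_{-\tau}=q_\tau$. If $\alpha\neq\pm\beta$ are not orthogonal, then $\alpha$ and one of $\pm\beta$ lie in a common triple. As $\Sigma$ is irreducible, any two triples are joined by a chain in which consecutive triples share a root up to sign. Since the $q_\tau^2$ are units, all products $q_\tau q_{\tau'}$ lie in $\mathcal{O}$. Lemma \ref{lem:triples} now gives $R^+\subset\mathcal{O}$. A common denominator for finitely many generators of the $R_0$-module $R^+$ is an element of $\{f\in R_0:fR^+\subset R_0\}$ that does not vanish on $Y$. This ideal is homogeneous, so we can take $f$ homogeneous.
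\end{proof}

The passage from symbols to operators is a standard argument for filtered bimodules.

\begin{prop}\label{prop:lift}
Let $f\in R_0$ be homogeneous and non-zero, with $fR^+\subset R_0$. Then there is an element $b\in C$, whose symbol is a power of $f$, such that $A^+bA^+\subset C$.
\end{prop}

\begin{proof}
Consider the filtered $C$-bimodule $M=A^+/C$, with $\gr M=R^+/R_0$. Let $a_0\in C$ have symbol $f$, of degree $d$. Since $f$ annihilates $\gr M$, we have $a_0M_j\subset M_{j+d-1}$. Choose $v=(v_1,\dots,v_s)\in M^s$ such that the $v_i$ generate $M$ as a right $C$-module, and let $v\in M_{j_1}^s$. Give $L=Cv\subset M^s$ the induced filtration. Then $\gr L\subset\gr M^s$ is finitely generated over the Noetherian ring $R_0$. Lifting generators, we find $j_0$ such that $L_j\subset C_{j+j_0}v$ for all $j$.

It follows that $a_0^kv=cv$ for some $c\in C$ of degree at most $j_0+j_1+k(d-1)$. For $k>j_0+j_1$ the element $a=a_0^k-c$ has symbol $f^k$. It annihilates $v$, and this means that $aA^+\subset C$. In the same way we find $a'\in C$, with a power of $f$ as its symbol, such that $A^+a'\subset C$. Take $b=a'a$.
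\end{proof}

\section{Irreducibility of the Blocks}\label{5}

Fix a set $S\subset\{1,\dots,r\}$ that is not thin. Then $r\geq2$. Put $\omega_S=\sum_{i\in S}\omega_i$. Let $B$ be the Borel subgroup of $G$ with the negative roots, and let $B_S\supset B$ be the parabolic subgroup whose Levi factor has the simple roots $\alpha_i$, $i\notin S$. For $p\in G/B_S$ let $\lab_p\subset\lag$ be the Lie algebra of the stabilizer of $p$. The conormal space at $p$ to the orbit of the complex torus $T_\bbC$ is
$$Y_p=(\lab_p+\lah)^\perp\subset\lah^\perp .$$

\subsection{Conormal spaces}
For $\xi\in\lag$ let $Z(\xi)=\{p:\xi\in\lab_p\}$ be the zero set of the vector field $\xi$ on $G/B_S$. For $\xi\in\lah$ let $k(\xi)$ be the codimension in $\lah^*$ of the span of the roots that vanish on $\xi$. For general $\xi\in\lag$ we define $k(\xi)$ by conjugating the semisimple part $\xi_s$ into $\lah$. Thus $k(\xi)=0$ exactly when $\xi$ is nilpotent.

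\begin{lemma}\label{lem:codim}
For $\xi\ne0$ the set $Z(\xi)$ has codimension at least $k(\xi)+2$.
\end{lemma}

\begin{proof}
Suppose first that $\xi_s\neq0$. Since $Z(\xi)\subset Z(\xi_s)$, we may assume that $\xi\in\lah$. Each component of $Z(\xi)$ is smooth and contains a $T$-fixed point $wB_S$. Its codimension is the number of roots $\alpha$ with $(\alpha,w\omega_S)>0$ and $\alpha(\xi)\ne0$. By Lemma \ref{lem:count} this number is at least $k(\xi)+2$.

Now let $\xi$ be nilpotent, and suppose that $Z(\xi)$ contains an irreducible divisor $Z$. Complete $\xi$ to an $\mathfrak{sl}_2$-triple $(\xi,h,\eta)$. Then $\eta=\mathrm{Ad}(g)\xi$ for some $g\in G$, and $Z\cap gZ\subset Z(h)$. The set $Z(h)$ has codimension at least $3$ by the first case, so $Z\cap gZ$ is empty. Hence the square of the non-zero class $[Z]\in H^2(G/B_S,\bbC)$ vanishes. By Borel's theorem $H^*(G/B,\bbC)$ is the quotient of $S(\lah^*)$ by the $\cW$-invariants of positive degree, and it contains $H^*(G/B_S,\bbC)$. So the square of a non-zero linear form on $\lah$ is a multiple of the Killing form. This is impossible for $r\ge2$.
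\end{proof}

\begin{prop}\label{prop:sep}
For generic $p\in G/B_S$ we have $\lab_p\cap\lah=0$, and $Y_p$ is separating.
\end{prop}

\begin{proof}
For roots $\beta\ne\gamma$ put $\las=\lah+\bbC e_\beta+\bbC e_\gamma$. It suffices to show that $\lab_p\cap\las=0$ for generic $p$.

The adjoint quotient $\lag\to\lah/\cW$, restricted to $\las$, has fibres of dimension at most $2$. Indeed, if $\gamma\ne-\beta$ then $\beta$ and $\gamma$ lie in a common positive system, and the image of $\xi\in\las$ is the class of its component in $\lah$. If $\gamma=-\beta$, then $\las$ is a Levi subalgebra of semisimple rank one. The set $\{\xi\in\lah:k(\xi)=k\}$ has dimension $k$. Therefore the set $\{[\xi]\in\mathbb{P}(\las):k(\xi)=k\}$ has dimension at most $k+1$. By Lemma \ref{lem:codim} the variety $\{([\xi],p)\in\mathbb{P}(\las)\times G/B_S:p\in Z(\xi)\}$ has smaller dimension than $G/B_S$, so its projection to $G/B_S$ is not dominant.
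\end{proof}

\subsection{A criterion for non-vanishing}

\begin{prop}\label{prop:nonzero}
Let $u\in A$, and suppose that its symbol does not vanish identically on $Y_p$ for some $p$ with $\lab_p\cap\lah=0$. Then there is an $N_S$ such that $u$ acts non-trivially on $V_\mu[0]$ for every $\mu\in P^+\cap\bbZ\Sigma$ with $\mu_i\ge N_S$ for all $i\in S$.
\end{prop}

\begin{proof}
We realize $V_\mu$ as the space of $s\in\bbC[G]$ with $s(gb)=e^{-\mu}(b)s(g)$ for $b\in B$, with the left regular action. Then $V_\mu[0]\cdot V_\nu[0]\subset V_{\mu+\nu}[0]$.

By Rosenlicht's theorem there are $T$-invariant rational functions $\phi_1,\dots,\phi_l$ on $G/B_S$ whose differentials span $Y_p$ for generic $p$. For $k$ large, the space of $s_0\in V_{k\omega_S}$ with $s_0\phi_i\in V_{k\omega_S}$ for all $i$ is non-zero. It is $T$-stable, so it contains a weight vector $s_0$. Multiply $s_0$ by its translates under representatives of the non-trivial elements of $\cW$. The product has weight zero. So we may assume that $\phi_i=s_i/s_0$ with $s_0,\dots,s_l\in V_\nu[0]$, where $\nu\in\bbZ\Sigma$ is a multiple of $\omega_S$.

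Let $u$ have degree $d$ and symbol $\sigma$. The spaces $Y_p$ form a vector bundle over the open set where $\lab_p\cap\lah=0$. Hence there is a dense open set $\mathcal{U}\subset G$ such that for $g\in\mathcal{U}$ and $p=gB_S$ we have $s_0(g)\ne0$, the $d\phi_i$ span $Y_p$, and $\sigma|_{Y_p}\ne0$.

Choose $N_S$ such that $\mu-d\nu$ is dominant for all $\mu$ as in the statement. Given such a $\mu$, take a non-zero $s\in V_{\mu-d\nu}[0]$, and then $g\in\mathcal{U}$ with $s(g)\ne0$. Take $\xi\in Y_p$ with $\sigma(\xi)\ne0$. A suitable linear combination $s'$ of the functions $s_i-\phi_i(p)s_0$ satisfies $s'(g)=0$ and $(xs')(g)=\xi(x)$ for all $x\in\lag$. Then $(s')^ds\in V_\mu[0]$, and the Leibniz rule gives
$$\bigl(u\,((s')^ds)\bigr)(g)=d!\,\sigma(\xi)\,s(g)\ne0 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $r=1$ the zero weight spaces are one-dimensional and no weight is large, so let $r\ge2$. By a block we mean a space $V_\mu[0]\neq0$ with $\mu\neq\mu^*$, or a non-zero space $V_\mu[0]^\pm$ with $\mu=\mu^*$. We identify the blocks $V_\mu[0]$ and $V_{\mu^*}[0]$ by means of $\Theta$.

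Take a finite set of dominant weights that is stable under $\mu\mapsto\mu^*$. The map $U(\lag)\to\prod_\mu\End(V_\mu)$ is surjective. Averaging over $T$ shows that $A\to\prod_\mu\End(V_\mu[0])$ is surjective, and averaging over $\theta$ shows that $A^+$ maps onto the elements that commute with $\Theta$. Hence
\begin{equation}\label{eq:onto}
A^+\to\End(E_1)\times\dots\times\End(E_s)\quad\text{is surjective}
\end{equation}
for any distinct blocks $E_1,\dots,E_s$.

By Proposition \ref{prop:finite} we can write $A^+=a_1C+\dots+a_{m'}C$. If $E_0$ is a non-zero $C$-submodule of a block $E$, then $E=A^+E_0=\sum_ia_iE_0$. So $\dim E_0\ge\dim E/m'$, and (1) holds with $m=2m'$.

Let $S$ be a set that is not thin, and choose $p$ as in Proposition \ref{prop:sep}. Propositions \ref{prop:cond} and \ref{prop:lift} give an element $b\in C$ with $A^+bA^+\subset C$ whose symbol does not vanish identically on $Y_p$. Let $c\in A^-$ have symbol $q_\tau$ for some triple $\tau$. The symbol of $u=bcbc$ does not vanish identically on $Y_p$ either. Let $N_S$ be the number that Proposition \ref{prop:nonzero} attaches to $u$, and let $N\geq1$ be an upper bound for these finitely many numbers $N_S$.

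Let $\mu$ be large, and take $S=\{i:\mu_i\ge N\}$. Then $u$ acts non-trivially on $V_\mu[0]$, and so does $b$. If $\mu=\mu^*$, then $b$ preserves the two spaces $V_\mu[0]^\pm$ and $c$ maps each of them into the other. If $b$ vanished on one of them, then $bcbc$ would vanish on both. So both spaces are non-zero. In all cases $b$ acts non-trivially on every block $E\subset V_\mu[0]$.

Let $E'$ be any other block. By \eqref{eq:onto} the image of $A^+bA^+$ in $\End(E)\times\End(E')$ is an ideal with non-zero first component. Therefore it contains $\End(E)\times\{0\}$. Since $A^+bA^+\subset C$, the $C$-module $E$ is irreducible and $\Hom_C(E,E')=0$. This proves (2), (3) and (4). For the exceptional types only the empty set is thin, so a weight that is not large has $\mu_i<N$ for all $i$. \qed

\section{Examples}\label{6}

\subsection{The case $K=\SU(2)$}
For the $K$-type of spin $\ell$ the space of endomorphisms is the sum of the representations of spin $j=0,1,\dots,2\ell$. Each zero weight space is a line on which $\kappa_\alpha=j(j+1)$, and by \eqref{eq:radial} the corresponding $Q_d$ are multiples of the Gegenbauer polynomials $C_d^{(j+1)}$. This agrees with the uncoupling found in \cite{KPR2}. The involution $J$ of \cite{KPR1} is the action of the Weyl group on the zero weight space, and it equals $(-1)^j$ on the $j$-th line.

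\subsection{A scalar block for every root system}
Let $F=\Lambda^r\lag$. The line $E=\Lambda^r\lah$ has spin $1$ for every root, so it is a $C$-submodule with $\kappa_\alpha=2$. Here $\nu_1=\rho$, and $\cW$ acts on $E$ by the sign character. Hence $\Psi_1$ is a multiple of $\delta$. The $Q_d$ are orthogonal on $T$ for the weight $|\delta|^4$, so they are multiples of the Heckman--Opdam polynomials with multiplicity $2$.

\subsection{The case $K=\SU(5)$; an exceptional weight}
We show that Theorem \ref{thm:main} (2) is false without a condition on $\mu$. Highest weight vectors in $\Lambda\lag$ are obtained from abelian ideals of the Borel subalgebra, as in Kostant \cite{Kos}. We take
$$v=E_{13}\wedge E_{14}\wedge E_{15}\wedge E_{25}\in\Lambda^4\lag,$$
of weight $\mu=(3,1,-1,-1,-2)\neq\mu^*$. The dimension of $V_\mu[0]$ is the Kostka number for the shape $(5,3,1,1)$ and the content $(2^5)$, which exceeds $1$.

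Choose an invertible matrix $g$ whose first two columns are $(1,1,1,1,1)^t$ and $y=(0,1,2,3,4)^t$. The last three rows $z_3,z_4,z_5$ of $g^{-1}$ annihilate these columns, and we can arrange that $\sum_iy_i^2z_{5,i}\ne0$. The diagonals of the matrices $gE_{13}g^{-1}$, $gE_{14}g^{-1}$, $gE_{15}g^{-1}$, $gE_{25}g^{-1}$ are $z_3$, $z_4$, $z_5$ and $(y_iz_{5,i})_i$. The first three are independent and annihilate $y$, whereas the fourth does not annihilate $y$. So the four diagonals are independent, and $\mathrm{Ad}(g)v$ is not orthogonal to $\Lambda^4\lah$. The orthogonal projection of $\Lambda^4\lah$ to the copy of $V_\mu$ generated by $v$ is thus a one-dimensional $C$-submodule of $V_\mu[0]$.

\appendix

\section{Counting roots}\label{A}

We identify $\lah$ with $\lah^*$ by the Killing form. For $\omega,\xi\in\lah$ let $n(\omega,\xi)$ be the number of positive roots that are orthogonal to neither $\omega$ nor $\xi$.

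\begin{lemma}\label{lem:count}
Suppose that $S$ is not thin, and let $\omega\in\cW\omega_S$. Then $n(\omega,\xi)\ge k(\xi)+2$ for every non-zero $\xi\in\lah$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:three}
n(\omega,\eta)\ge3\quad\text{for all non-zero $\eta$ in the real span of $\Sigma$.}
\end{equation}
Indeed, \eqref{eq:three} implies that the roots not orthogonal to $\omega$ span $\lah^*$. Choose $k(\xi)-1$ of them that are independent modulo the span of the roots orthogonal to $\xi$. Together with that span they generate a hyperplane $\eta^\perp$ with $\eta$ real. The chosen roots and the roots counted by $n(\omega,\eta)$ are all different up to sign, and all of them contribute to $n(\omega,\xi)$. So $n(\omega,\xi)\ge k(\xi)-1+3$. We now prove \eqref{eq:three}, and we write $n=n(\omega,\eta)$.

\smallskip
\emph{Exceptional types.} Normalize $\omega$ and $\eta$ to unit length, and put $t=|(\omega,\eta)|$. Let $u$ run over the unit vectors in the directions of the positive roots. The Weyl group has no basic invariant of degree $4$, so $\sum_u(u,x)^4$ is a multiple of $(x,x)^2$. Averaging over the unit sphere determines the constant, and polarization gives
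$$\sum_u(u,\omega)^2(u,\eta)^2=\frac{|\Sigma^+|}{r(r+2)}\,(1+2t^2).$$
Each term is at most $(1+t)^2/4$. For $t>0$ this bound is attained by at most one $u$. Furthermore $(1+2t^2)/(1+t)^2\ge2/3$, with equality only for $t=1/2$. Hence
$$n\ge\frac83\,\frac{|\Sigma^+|}{r(r+2)} .$$
The right hand side equals $2$, $8/3$, $2$, $8/3$, $4$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$. The value $n=2$ would force $t=1/2$ and two terms attaining the bound. So $n\ge3$.

\smallskip
\emph{Type $A_r$.} Write $\omega$ and $\eta$ in the standard coordinates, indexed by $1,\dots,r+1$. Join $i$ and $j$ by an edge if the $i$-th and $j$-th coordinates of $\omega$ differ. Since $S$ is not thin, no value is taken by more than $r-2$ coordinates, so every vertex has at least $3$ neighbours. Let $I$ be the set of indices where $\eta$ is maximal. Every edge between $I$ and its complement contributes to $n$. Two non-adjacent vertices have the same neighbours. So on one of the two sides every vertex has a neighbour on the other side. If that side has $a$ vertices, then $n\ge a\max(1,4-a)\ge3$.

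\smallskip
\emph{Type $B_2$.} Here $\omega$ is regular, and $\eta$ is orthogonal to at most one of the four positive roots.

\smallskip
\emph{Types $B_r$, $C_r$ with $r\ge3$, and $D_r$ with $r\ge4$.} Let $\omega=\sum_i y_i\varepsilon_i$ in the standard coordinates. At least two of the $y_i$ are non-zero, and in type $D_4$ the $|y_i|$ are not all equal. After a signed permutation we may assume that the first $a\geq1$ coordinates of $\eta$ are positive and the others are zero. Let $s$ and $z$ be the numbers of non-zero and of zero $y_i$ with $i\le a$. Let $s'$ and $z'$ be the corresponding numbers for $i>a$. Consider the roots $\varepsilon_i\pm\varepsilon_k$ with $i\le a<k$, the roots $\varepsilon_i+\varepsilon_j$ with $i<j\le a$, and in types $B$ and $C$ the multiples of $\varepsilon_i$ with $i\le a$. They give
$$n\ge ss'+2(sz'+zs')+\#\{i<j\le a:y_i+y_j\ne0\}+\epsilon s,$$
where $\epsilon=1$ in types $B$, $C$ and $\epsilon=0$ in type $D$.

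Suppose that $a<r$. If $s=0$ or $s'=0$, the second term is at least $4$. If $s,s'\ge1$ and $z+z'\ge1$, the first two terms add up to at least $3$. If $z=z'=0$, then $n\ge r-1+\epsilon\ge3$.

Suppose that $a=r$, so that $s\ge2$ and the third term is at least $sz$. In types $B$ and $C$ we get $n\ge sz+s\ge3$. In type $D$ with $z\ge1$ we get $n\ge sz\ge3$. In type $D$ with $z=0$ at most $r^2/4$ pairs have $y_i+y_j=0$. So $n\ge4$ if $r\ge5$. If $r=4$ then $n\ge3$ unless four pairs have sum zero, in which case all $|y_i|$ are equal. This case was excluded.
\end{proof}

\end{document}
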